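\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\Rm{\mathbb{R}}
\def\Cm{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\fk{\mathfrak{k}}

\title{Nondegeneracy of solutions to Ginzburg--Landau and other elliptic systems for generic metrics in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a bumpy metrics theorem for systems $\Delta_gu=F(u)$ on a closed manifold of dimension $n\ge3$. The analytic nonlinearity is prescribed and may have continuous symmetries, the number of components is arbitrary, and only the conformal factor of $g$ is perturbed. For a generic factor and a gradient system, a solution is nondegenerate modulo symmetries if and only if the affine span of its image satisfies an explicit linear condition. In particular, the Ginzburg--Landau energy has finitely many critical orbits, all nondegenerate. In the abelian Higgs model, every solution with nonzero Higgs field is nondegenerate modulo gauge. The proofs rest on an analysis of the pointwise relations that solutions can satisfy in a generic metric.
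\end{abstract}

\section{Introduction}

Superfluids, nematic liquid crystals and mixtures of phases are described by an order parameter $u$ with values in $\Rm^N$ and by a potential $W(u)$, which is dictated by the model and is often invariant under a continuous group. Equilibria are critical points of $\int\frac12|du|^2+W(u)$. To count them by Morse theory, or to follow them under perturbation, one needs to know that the only zero modes of the Hessian are those produced by the group. This can seldom be checked directly, and one asks whether it holds for a generic geometry.

For closed geodesics and minimal submanifolds, the answer is given by the bumpy metrics theorems \cite{Abraham,Anosov,White}. Analogous results are known for eigenfunctions and eigenforms \cite{Uhlenbeck,EP}, for $SU(2)$ instantons \cite{FU}, and for scalar semilinear equations when the domain \cite{ST,Henry} or the metric \cite{MP,Ramos} is varied. A volume-constrained multiphase system is considered in \cite{ACNPR}. The usual method is to show that the equation is a submersion as a function of the unknown and the geometry together, and then to apply the Sard--Smale theorem \cite{Smale}.

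For systems, the obstruction to submersivity is a pointwise bilinear identity between a solution and an element of the cokernel, see \eqref{eq:stress} below. Each continuous symmetry produces a solution of this identity, and when $N$ is large the identity cannot be solved pointwise. To our knowledge, generic nondegeneracy modulo symmetries has remained open for a general prescribed potential. The same is true of the abelian Higgs model, whose critical points, like those of the Ginzburg--Landau energy, are used to construct minimal varieties of codimension two \cite{Stern,PS}.

This paper settles both questions in dimension $n\geq3$, for analytic potentials. The closest earlier work in terms of method is Wendl's proof that Petri's condition holds for generic Cauchy--Riemann operators \cite{Wendl}, see also \cite{DW}, where bilinear identities between solutions of linear equations are excluded by counting jets. The comparison between the number of prolonged equations and the number of unknown derivatives is also used by Gromov \cite[\S2.3.8]{Gromov}. Here such a count is combined with a symbol calculation on the complex null cone.

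Let $(M,g_0)$ be a smooth closed connected Riemannian manifold of dimension $n\ge3$, and set $g=e^{2f}g_0$ for $f\in C^\infty(M)$. Given a real-analytic map $F:\Rm^N\to\Rm^N$, we study the smooth solutions of
\begin{align}\label{eq:main}
\Delta_gu=F(u),\qquad u:M\to\Rm^N,
\end{align}
where $\Delta_g=\operatorname{div}_g\nabla_g$. The gradient case is $F=\nabla W$. We also study the critical points of the abelian Higgs energy
\begin{align}\label{eq:higgs}
E(A,\phi)=\int_M\Big(\frac12|\Omega|^2+\frac12|D\phi|^2+\frac\lambda4(1-|\phi|^2)^2\Big)dv_g,\qquad\lambda>0.
\end{align}
Here $\phi$ is a section of a Hermitian line bundle and $A$ is a unitary connection. In a local trivialization, $D\phi=d\phi-iA\phi$ and $\Omega=dA$.

\section{Statements of the main results}

A property holds for \emph{generic} $f$ if it holds on a residual subset of $C^\infty(M)$. This subset may depend on $g_0$ and on the equation, but not on the solution. A \emph{Jacobi field} is a solution of the linearized equation.

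The \emph{span} of a solution $u$ of \eqref{eq:main} is the smallest affine subspace $V\subset\Rm^N$ containing $u(M)$. We write $\vec V$ for the direction space of $V$ and $\pi$ for the orthogonal projection onto $\vec V$. We call $V$ \emph{invariant} if $F(V)\subset\vec V$. A Killing field of $V$ is an affine map $K:V\to\vec V$ with skew-symmetric linear part, and we set
\begin{align*}
\fk(V)=\{K\text{ Killing field of }V\ |\ K\cdot F=0\text{ on }V\}.
\end{align*}
If $F=\nabla W$, then $\fk(\Rm^N)$ is the Lie algebra of the group $\Gamma$ of Euclidean motions preserving $W$. In this case $u$ is \emph{nondegenerate modulo symmetries} if each of its Jacobi fields equals $K(u)$ for some $K\in\fk(\Rm^N)$.

\subsection{Main hypothesis}

Some Jacobi fields survive every change of the metric. Let $F=\nabla W$, let $V$ be invariant, and let $\ell:V\to\Rm^N$ be an affine map such that
\begin{align}\label{eq:adm}
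d\ell(\nabla W(y))=\nabla^2W(y)\,\ell(y)\qquad\text{for all }y\in V.
\end{align}
Then $\ell(u)$ is a Jacobi field of any solution $u$ with values in $V$. This leads to the following condition on $V$.

\begin{hypothesis}\label{hyp}
Every affine map $\ell:V\to\Rm^N$ satisfying \eqref{eq:adm} is the restriction of an element of $\fk(\Rm^N)$.
\end{hypothesis}

The condition involves only $W$ and $V$, and it is a linear problem in finitely many unknowns.

\subsection{Nondegeneracy results}

The first result needs no variational structure.

\begin{theorem}\label{thm:general}
For generic $f$, the span $V$ of every solution $u$ of \eqref{eq:main} is invariant. Moreover, if $z:M\to\Rm^N$ solves the adjoint linearized equation
\begin{align}\label{eq:adjoint}
\Delta_gz=DF(u)^Tz,
\end{align}
then $\pi z=K(u)$ for some $K\in\fk(V)$. If $V=\Rm^N$, the space of Jacobi fields of $u$ has dimension $\dim\fk(\Rm^N)$.
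\end{theorem}

Thus for any analytic potential, the solutions which span $\Rm^N$ are nondegenerate modulo symmetries. The next theorem decides the question for all solutions.

\begin{theorem}\label{thm:gradient}
Let $F=\nabla W$. For generic $f$, a solution of \eqref{eq:main} is nondegenerate modulo symmetries if and only if its span satisfies Hypothesis \ref{hyp}.
\end{theorem}

\begin{corollary}\label{cor:GL}
Let $W(y)=\frac\lambda4(1-|y|^2)^2$ with $\lambda>0$ and $N\geq1$. For generic $f$, the solutions of $\Delta_gu=\nabla W(u)$ form finitely many $O(N)$-orbits, and every Jacobi field is tangent to the corresponding orbit.
\end{corollary}

\begin{theorem}\label{thm:higgs}
For generic $f$, every critical point of \eqref{eq:higgs} with $\phi\not\equiv0$ is nondegenerate modulo gauge: its Jacobi fields are the pairs $(d\theta,i\theta\phi)$ with $\theta\in C^\infty(M,\Rm)$.
\end{theorem}

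\begin{remark}
Theorem \ref{thm:higgs} is false for $n=2$. When $\lambda=\frac12$, the degree is positive and the area is large, vortices form a moduli space of positive dimension for every metric \cite{Bradlow}. We make no claim about \eqref{eq:main} on surfaces.
\end{remark}

\paragraph{Outline} Section \ref{sec:prelim} contains the Sard--Smale argument, which shows that elements of the cokernel satisfy a pointwise identity. Section \ref{sec:jets} gives a necessary condition for such an identity to hold in a generic metric, and Section \ref{sec:span} works out this condition for semilinear systems. Theorems \ref{thm:general} and \ref{thm:gradient} and Corollary \ref{cor:GL} are proved in Section \ref{sec:semi}. Section \ref{sec:higgs} treats the abelian Higgs model.

\section{Transversality arguments}

\subsection{Preliminary}\label{sec:prelim}

\paragraph{Systems and notations:} By a \emph{system} we mean an equation $\cP(f,U)=0$, where $U$ and $\cP(f,U)$ are sections of a Euclidean vector bundle of rank $m$. We require $\cP$ to be the sum of two terms. The first is a linear elliptic second order operator applied to $U$, with coefficients depending smoothly on $(x,f(x))$. The second is a smooth function of $x,f,df,U,dU$. The linearization of $\cP$ at a solution is written
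\begin{align*}
(U',f')\mapsto LU'-Bf'.
\end{align*}
Here $L$ is elliptic of order two and $B$ has order at most one. In a chart, $L^{-1}$ denotes a properly supported classical parametrix of $L$. Symbols are formed by replacing $\partial_j$ with $\zeta_j$.

\paragraph{Unique continuation:} We use Aronszajn's theorem \cite{Aronszajn} in the following form. If a smooth vector-valued function on a connected manifold satisfies $|\Delta_gv|\le C(|v|+|dv|)$ locally and vanishes on a nonempty open set, then it vanishes identically.

\medskip
The following version of the Sard--Smale argument does not assume submersivity.

\begin{lemma}\label{lem:sard}
Fix a system. For generic $f$ and every solution $U$ on $M$, each $Z\in\ker L^*$ satisfies $B^*Z=0$.
\end{lemma}

\begin{proof}
Fix an integer $s>\frac n2+2$. Let $\mathcal C_j$ be the set of $f$ for which there are a solution $U$ and $Z\in\ker L^*$ with
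\begin{align*}
\|U\|_{H^s}\le j,\qquad\|Z\|_{L^2}=1,\qquad\|B^*Z\|_{L^2}\ge1/j.
\end{align*}
By elliptic regularity and compactness, $\mathcal C_j$ is closed in $C^\infty(M)$. It therefore suffices to prove the conclusion for a dense set of $f$.

Let $\mathcal B$ be a separable Banach space embedded continuously and densely in $C^\infty(M)$, for instance $e^{\Delta_{g_0}}L^2$. Fix $f_0$ and regard $\cP$ as a smooth map $(f_0+\mathcal B)\times H^s\to H^{s-2}$. Let $\mathcal S_d$ be the set of its zeros at which the range of the full differential has codimension $d$. This range is closed and $d$ is finite, because $L$ is Fredholm.

Given a point of $\mathcal S_d$, let $\Pi$ be a projection onto the range at that point. Near the point, $\{\Pi\cP=0\}$ is a Banach manifold whose projection to $f_0+\mathcal B$ is Fredholm. The regular values of this projection are residual \cite{Smale}. Over a regular value $\Pi L$ is onto, so the range of $L$ has codimension at most $d$. At points of $\mathcal S_d$ it must then equal the range of the full differential, and so it contains $B(\mathcal B)$. Since $\mathcal B$ is dense, $B^*$ vanishes on $\ker L^*$. Countably many such neighborhoods cover all the sets $\mathcal S_d$. The conclusion thus holds on a residual subset of $f_0+\mathcal B$, and $f_0$ was arbitrary.
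\end{proof}

\subsection{Differential relations for a generic conformal factor}\label{sec:jets}

Fix a system, a coordinate ball in $M$ and a trivialization over it. Let $\cA$ be a real vector space of countable dimension, each element of which is a smooth function of $x$ and of finitely many derivatives of $f$ and $U$. Given a solution, we call $R\in\cA$ a \emph{relation} on an open subset $O$ of the ball if $R$ vanishes along $(f,U)$ on $O$. We write its linearization as $QU'+Pf'$. The pseudodifferential operator
\begin{align}\label{eq:response}
T_R=QL^{-1}B+P
\end{align}
describes how $R$ responds to a change of the conformal factor.

\begin{proposition}\label{prop:jets}
For generic $f$, every solution $U$ and every relation $R\in\cA$ on an open set $O$, the operator $T_R$ is smoothing on $O$.
\end{proposition}

\begin{proof}
It is enough to treat the functions $R_t=\sum_{i=1}^st_iR_i$, $t\in\Rm^s$, where $R_1,\dots,R_s\in\cA$ are fixed. Let $r\ge2$ bound their orders. Put $d(k)=\binom{n+k}{n}$. Since $d(k-r)/d(k)\to1$, we may fix $k$ such that
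\begin{align}\label{eq:count}
(m+1)\,d(k-r)>m\,d(k)+n+s.
\end{align}
With $D^\alpha$ denoting total derivatives, consider the map
\begin{align*}
\Phi(x,j^kf,j^kU,t)=(D^\alpha\cP,D^\alpha R_t)_{|\alpha|\le k-r}\in\Rm^{(m+1)d(k-r)},
\end{align*}
in which the jets are independent variables. Let $Y$ be the set of zeros of $\Phi$ at which its differential in the variables $(j^kf,j^kU)$ is onto. Then $Y$ is a manifold, and $\dim Y<d(k)$ by \eqref{eq:count}.

We claim that for generic $f$, no point $(x,j^kf(x))$ lies in the projection of $Y$. For a compact subset $Y_0\subset Y$, avoiding the projection of $Y_0$ is an open condition on $f$. To see that it is dense, replace $f$ by $f+\chi h$, where $h$ is a polynomial of degree at most $k$ and $\chi$ is a cutoff equal to one near the base points of $Y_0$. A polynomial $h$ is determined by its $k$-jet at any point. The excluded polynomials therefore lie in a smooth image of $Y$ in $\Rm^{d(k)}$, which has measure zero. As $Y$ is $\sigma$-compact, the claim follows.

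Take such an $f$, a solution $U$ and a relation $R=R_t$ on $O$. At each $x\in O$ their jets give a zero of $\Phi$ outside $Y$. This means that the linear functionals
\begin{align*}
\partial^\alpha(LU'-Bf')(x),\qquad\partial^\alpha(QU'+Pf')(x),\qquad|\alpha|\le k-r,
\end{align*}
of $(U',f')$ are linearly dependent. Their rank is locally constant on a dense open subset of $O$, where a nontrivial dependence can locally be chosen smooth in $x$. We obtain a scalar differential operator $C$ and a row $C'$ of differential operators, not both zero at any point, such that
\begin{align*}
CQ=C'L,\qquad CP=-C'B.
\end{align*}
If $C$ vanished on an open set, so would $C'$, by ellipticity of $L$. Hence $C\neq0$ on a dense open set. The two identities show that $CT_R$ is smoothing.

Restrict to an open set on which $C$ has constant order and its principal symbol is a nonzero polynomial at each point. If the full symbol of $T_R$ did not vanish over this set, its leading term would have nonzero product with that polynomial, which is impossible. Such sets have dense union in $O$. By continuity, every homogeneous term in the symbol of $T_R$ vanishes over $O$.
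\end{proof}

\subsection{Relations for semilinear systems}\label{sec:span}

Let $G:\Rm^m\to\Rm^m$ be analytic. We write $\Delta_gU=G(U)$ as the system
\begin{align}\label{eq:G}
\Lambda U-e^{2f}G(U)=0,\qquad\Lambda=\Delta_{g_0}+(n-2)\langle df,d\,\cdot\,\rangle_{g_0}.
\end{align}
Fix a coordinate ball and a $g_0$-orthonormal coframe on it. Let $\cA$ be the algebra generated by $e^{2f}$, the components of all $\partial^\alpha U$ and $(\partial^\beta G)(U)$, the functions $\partial^\alpha g_0^{ij}$, and the coefficients of the coframe. In this subsection, $f$ satisfies the conclusion of Proposition \ref{prop:jets} for \eqref{eq:G} and $\cA$, and $U$ is a solution on $M$.

Set
\begin{align*}
p=g_0^{ij}\zeta_i\zeta_j,\qquad H=\tfrac12(\partial_\zeta p\cdot\partial_x-\partial_xp\cdot\partial_\zeta).
\end{align*}
Then $HU=g_0^{ij}\zeta_i\partial_jU$, and the principal symbols of $L$ and $B$ are $p$ and $-(n-2)HU$. A complex covector is \emph{null} if $p$ vanishes on it. Since $n\ge3$, the polynomial $p$ is irreducible. Consequently, a polynomial in $\zeta$ with smooth coefficients vanishes on the null cone exactly when it is divisible by $p$. As $Hp=0$, the operator $H$ preserves this property. Moreover, any nonempty open subset of the null cone spans $\Cm^n$.

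\begin{lemma}\label{lem:null}
Let $R$ be a relation on $O$ of order at most $r$ in $U$, and let $q$ be the part of degree $r$ of the symbol of $Q$. Then $q\,H^jU=0$ on the null cone over $O$, for all $j\ge1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:jets}, $QL^{-1}B$ is a differential operator modulo smoothing operators. Its symbol of degree $r-1$ is $-(n-2)\,q\,HU/p$. Hence $p$ divides $q\,HU$.

The operator $Q_1=\Lambda Q-QL$ has order at most $r+1$, and its symbol of that degree is $2Hq$. Modulo smoothing operators,
\begin{align*}
Q_1L^{-1}B=\Lambda(QL^{-1}B)-QB
\end{align*}
is again differential. Iterating, we find that $p$ divides $(H^iq)(HU)$ for every $i\geq0$. The identity
\begin{align*}
(H^iq)(H^{j+1}U)=H\big[(H^iq)(H^jU)\big]-(H^{i+1}q)(H^jU)
\end{align*}
now shows by induction on $j$ that $p$ divides $(H^iq)(H^jU)$ for all $i\ge0$ and $j\ge1$.
\end{proof}

To use this lemma we need to know the span of the vectors $H^jU$. We find it by applying the lemma to their own linear dependence.

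\begin{lemma}\label{lem:wronskian}
There are a nonempty connected open set $O$, a null covector field $\zeta_0$ on $O$ and an integer $k\geq0$ with the following property. If $S$ is the direction space of the affine span of $U(O)$, then the vectors $H^jU(x,\zeta_0(x))$, $1\le j\le k$, form a basis of $S\otimes\Cm$ for every $x\in O$.
\end{lemma}

\begin{proof}
If $U$ is constant on the coordinate ball, take $k=0$. Otherwise, let $k\ge1$ be the largest integer for which $HU\wedge\dots\wedge H^kU$ is not identically zero on the null cone over the ball. Choose a null field $\zeta_0$, with constant components in the coframe, and a connected open set $O$ on which
\begin{align*}
\omega(x)=(HU\wedge\dots\wedge H^kU)(x,\zeta_0(x))\neq0.
\end{align*}
Let $S_x\subset\Cm^m$ be the $k$-plane defined by $\omega(x)$.

By maximality of $k$, the real and imaginary parts of the components of $(HU\wedge\dots\wedge H^{k+1}U)(x,\zeta_0(x))$ are relations of order $k+1$. At a covector $\eta$, the symbol of the linearization of this expression is
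\begin{align*}
v\mapsto\langle\zeta_0,\eta\rangle_{g_0}^{k+1}\,\omega(x)\wedge v,
\end{align*}
where the pairing is complex bilinear. The scalar factor is nonzero on a dense subset of the null cone. Lemma \ref{lem:null} therefore gives
\begin{align}\label{eq:inS}
H^jU(x,\eta)\in S_x\qquad\text{for all null }\eta\text{ and all }j\ge1.
\end{align}

Let $\nu(x)$ be a smooth local section of the annihilator of $S_x$. By \eqref{eq:inS}, $\nu\cdot H^jU$ vanishes on the null cone for all $j\ge1$. Applying $H$, we see that the same holds for $(H\nu)\cdot H^jU$. If $\eta$ is null and close to $\zeta_0(x)$, the vectors $H^jU(x,\eta)$ span $S_x$, so $g_0^{ij}\eta_i\partial_j\nu$ annihilates $S_x$. Such $\eta$ span $\Cm^n$, and hence each $\partial_j\nu$ annihilates $S_x$. It follows that $S_x$ is independent of $x\in O$.

By \eqref{eq:inS} with $j=1$, this fixed space contains all the vectors $\partial_iU(x)$, $x\in O$, and so it contains $S\otimes\Cm$. It is spanned by combinations of derivatives of $U$, which gives the reverse inclusion.
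\end{proof}

\begin{proposition}\label{prop:span}
Let $V$ be the span of $U$ and let $O$ be as in Lemma \ref{lem:wronskian}.
\begin{itemize}
\item[(a)] $G(V)\subset\vec V$.
\item[(b)] If a polynomial in $y$ and in the derivatives $\partial^\beta G(y)$ vanishes on $U(O)$, then it vanishes on $V$.
\item[(c)] Let $R$ be a relation on $O$ of order at most one in $U$, and let $s\in\vec V$. Then the derivative of $R$ with respect to the variable $\partial_1U$, in the direction $s$, is a relation on $O$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V_O$ be the affine span of $U(O)$, with direction space $S$. Lemmas \ref{lem:null} and \ref{lem:wronskian} show that for any relation on $O$, the symbol $q(x,\eta)$ annihilates $S$ when $\eta$ is null and close to $\zeta_0(x)$. If $r=1$, then $q$ is linear in $\eta$, so each of its coefficients annihilates $S$. This is (c) with $S$ in place of $\vec V$.

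If $R(y)$ is as in (b), we take $r=0$ and find that $\partial_sR$ vanishes on $U(O)$ for all $s\in S$. By iteration, $R|_{V_O}$ vanishes to infinite order on $U(O)$. Being analytic, it is zero. This is (b) with $V_O$ in place of $V$.

For $\nu\perp S$, the function $\nu\cdot U$ is constant on $O$, so $\nu\cdot G(U)=0$ there. Hence $\nu\cdot G=0$ on $V_O$. Let $v$ be the component of $U-y_0$ orthogonal to $S$, where $y_0\in V_O$. Then $|\Delta_gv|\le C|v|$ on $M$ and $v=0$ on $O$. Unique continuation gives $v=0$. Thus $V_O=V$, and all three assertions follow.
\end{proof}

\subsection{Nondegeneracy for semilinear systems}\label{sec:semi}

We now combine the two genericity statements.

\begin{lemma}\label{lem:isotropic}
For generic $f$, let $u$ solve \eqref{eq:main}, let $z$ solve \eqref{eq:adjoint}, and let $S\subset\Rm^N\times\Rm^N$ be the direction space of the span of $(u,z)$. Then $a\cdot b=0$ for all $(a,b)\in S$, and $z\cdot F(u)=0$ on $M$.
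\end{lemma}

\begin{proof}
At a solution, the derivative of $\Delta_gu-F(u)$ in the direction $f'$ is $(n-2)\langle df',du\rangle_g-2f'F(u)$. By Lemma \ref{lem:sard}, it is orthogonal to $z$ in $L^2(dv_g)$ for every $f'$. An integration by parts yields
\begin{align}\label{eq:stress}
(n-2)\,g_0^{ij}\,\partial_iu\cdot\partial_jz+n\,e^{2f}z\cdot F(u)=0.
\end{align}
The pair $U=(u,z)$ solves \eqref{eq:G} with $G(y,z)=(F(y),DF(y)^Tz)$, and \eqref{eq:stress} is a first order relation. Applying Proposition \ref{prop:span}(c) twice with $s=(a,b)$ gives $2(n-2)g_0^{11}\,a\cdot b=0$. The derivatives of $U$ lie in $S$, so the first term of \eqref{eq:stress} vanishes, and hence so does the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The invariance of $V$ is Proposition \ref{prop:span}(a) with $G=F$. Let $S$ be as in Lemma \ref{lem:isotropic}. Its projection to the first factor is $\vec V$, and by polarization
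\begin{align*}
a\cdot b'+a'\cdot b=0\qquad\text{for }(a,b),(a',b')\in S.
\end{align*}
In particular $a=0$ implies $\pi b=0$. Thus $\pi b$ is a linear function of $a$ on $S$, and this function is skew-symmetric. Hence $\pi z=K(u)$ for a Killing field $K$ of $V$. Since $F(u)\in\vec V$, we have $K(u)\cdot F(u)=z\cdot F(u)=0$. Proposition \ref{prop:span}(b) gives $K\in\fk(V)$.

Conversely, let $K\in\fk(\Rm^N)$. Differentiating $K\cdot F=0$ gives $dK(F)=DF^TK$, so $K(u)$ solves \eqref{eq:adjoint}. If $V=\Rm^N$, then $K\mapsto K(u)$ is therefore a bijection from $\fk(\Rm^N)$ onto the solutions of \eqref{eq:adjoint}. The last assertion follows because $\Delta_g-DF(u)$ has index zero.
\end{proof}

From now on $F=\nabla W$. If $V$ is invariant, the symmetric matrix $\nabla^2W(y)$ preserves $\vec V$ for $y\in V$, and so it also preserves $\vec V^\perp$. The Jacobi operator $J=\Delta_g-\nabla^2W(u)$ splits accordingly into a tangential and a normal part. To treat the normal part we shall apply Lemma \ref{lem:isotropic} to a system which depends on $V$, and we need to know that countably many systems suffice.

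\begin{lemma}\label{lem:countable}
The invariant subspaces satisfying Hypothesis \ref{hyp} lie in countably many $\Gamma$-orbits.
\end{lemma}

\begin{proof}
Let $V$ be such a subspace. Nearby subspaces of the same dimension are graphs of affine maps $\ell:V\to\vec V^\perp$. The graph is invariant exactly when
\begin{align*}
(1-\pi)\nabla W(y+\ell(y))=d\ell\big(\pi\nabla W(y+\ell(y))\big)\qquad\text{for all }y\in V.
\end{align*}
The linearization of these equations at $\ell=0$ is \eqref{eq:adm}. Select finitely many scalar equations whose differentials are independent and have the same common kernel. Near $\ell=0$ they define a manifold containing all nearby invariant subspaces. By Hypothesis \ref{hyp}, the map $\gamma\mapsto\gamma V$ from $\Gamma$ to this manifold is a submersion at the identity. So all invariant subspaces near $V$ lie in $\Gamma V$. The lemma follows from second countability of the affine Grassmannians.
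\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
By Theorem \ref{thm:general}, the span $V$ of $u$ is invariant. Suppose that $u$ is nondegenerate modulo symmetries and that $\ell$ satisfies \eqref{eq:adm}. Then $\ell(u)=K(u)$ for some $K\in\fk(\Rm^N)$, and so $\ell=K|_V$.

Conversely, suppose that $V$ satisfies Hypothesis \ref{hyp}. By Lemma \ref{lem:countable}, after acting by $\Gamma$ we may regard $V$ as fixed before $f$ is chosen. By Theorem \ref{thm:general}, a tangential Jacobi field has the form $K(u)$ with $K\in\fk(V)$. Differentiating $K\cdot\nabla W=0$ along $V$ shows that $K$ satisfies \eqref{eq:adm}. It thus extends to an element of $\fk(\Rm^N)$, which we also call $K$.

Let $\psi$ be a normal Jacobi field. Differentiating $K\cdot\nabla W=0$ twice on $\Rm^N$ and using the skew-symmetry of $dK$, we obtain
\begin{align*}
\int_M\nabla^3W(u)(K(u),\psi,\psi)\,dv_g&=-2\int_MdK(\psi)\cdot\nabla^2W(u)\psi\,dv_g\\
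&=-2\int_MdK(\psi)\cdot\Delta_g\psi\,dv_g=0.
\end{align*}
By the Fredholm alternative there is $w:M\to\vec V$ with $Jw=\pi\nabla^3W(u)(\psi,\psi,\cdot)$.

The pair $(u,\psi)$ solves the system
\begin{align*}
\Delta_gu=\nabla W(u),\qquad\Delta_g\psi=\nabla^2W(u)\psi,
\end{align*}
which has the form \eqref{eq:main} on the Euclidean space $V\times\vec V^\perp$. The pair $(w,\psi)$ solves the corresponding adjoint equation \eqref{eq:adjoint}. The direction space of the span of $(u,\psi,w,\psi)$ consists of vectors $(a,\beta,b,\beta)$, and Lemma \ref{lem:isotropic} gives
\begin{align*}
a\cdot b+|\beta|^2=0.
\end{align*}
So $a=0$ implies $\beta=0$, which means that $\psi=\ell(u)$ for an affine map $\ell$ on $V$. The equation $J\psi=0$ says that \eqref{eq:adm} holds on $u(M)$. By Proposition \ref{prop:span}(b) it holds on $V$, and Hypothesis \ref{hyp} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GL}]
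Here $\nabla W=\lambda(|y|^2-1)y$, so the invariant subspaces are the linear subspaces and the points of the unit sphere. For $\ell(y)=Ay+b$, condition \eqref{eq:adm} reads
\begin{align*}
(|y|^2-1)b+2(y\cdot\ell(y))\,y=0\qquad\text{on }V.
\end{align*}
If $V$ is linear, this gives $b=0$ and $y\cdot Ay=0$ on $V$. If $V=\{y\}$ with $|y|=1$, it gives $y\cdot\ell(y)=0$. In both cases $\ell$ is the restriction of a skew-symmetric matrix, so Hypothesis \ref{hyp} holds. By Theorem \ref{thm:gradient} all orbits of solutions are nondegenerate, hence isolated. The maximum principle gives $|u|\le1$, so the set of solutions is compact and the orbits are finite in number.
\end{proof}

\subsection{Nondegeneracy for the abelian Higgs model}\label{sec:higgs}

Write $\rho=|\phi|$ and let $j=\operatorname{Im}(\bar\phi D\phi)$ be the current. Critical points of \eqref{eq:higgs} satisfy
\begin{align}\label{eq:EL}
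d^*\Omega=j,\qquad D^*D\phi=\lambda(1-\rho^2)\phi.
\end{align}
The second equation implies
\begin{align}\label{eq:bochner}
\tfrac12\Delta_g\rho^2=|D\phi|^2-\lambda(1-\rho^2)\rho^2.
\end{align}
We assume $\phi\not\equiv0$, so that $X=\{\phi\neq0\}$ is dense by unique continuation. On $X$, for any tangent vector $\xi$,
\begin{align}\label{eq:polar}
\Omega=-d(\rho^{-2}j),\qquad|D_\xi\phi|^2=d\rho(\xi)^2+\rho^{-2}j(\xi)^2.
\end{align}

By \eqref{eq:bochner} and the strong maximum principle, either $\rho<1$ everywhere, or $\rho\equiv1$ and $D\phi=0$. In the second case the Hessian of $E$ in the direction $(a,(r+i\theta)\phi)$ is $\int|da|^2+|a-d\theta|^2+|dr|^2+2\lambda r^2$, and Theorem \ref{thm:higgs} is clear. We assume from now on that $\rho<1$.

\subsubsection{Unique continuation for the current}

The next lemma holds for every metric. Its proof uses a temporal gauge, as is done for reducible instantons in \cite[\S4.3]{DK}.

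\begin{lemma}\label{lem:current}
Either $j\neq0$ on a dense set, or $A$ is flat and $\phi$ is a section of a parallel real line subbundle.
\end{lemma}

\begin{proof}
Suppose that $j=0$ on a connected, simply connected open set. Then $\Omega=0$ there by \eqref{eq:polar}. In a parallel trivialization, $\phi$ has locally constant phase where it is nonzero, and it solves a linear equation with real coefficients. By unique continuation, it is a constant multiple of a real function. If $j\equiv0$, the resulting real lines fit together into a parallel subbundle.

It remains to show that the interior $X_0$ of $\{j=0\}$ is empty or equal to $M$. Otherwise some ball in $X_0$ touches $\partial X_0$ at a point $x_0$. Take a coordinate box around $x_0$ in which the ball is $\{x_1<0\}$. Choose a trivialization which is parallel on $\{x_1<0\}$ and along the $x_1$-lines, and in which $\phi$ is real for $x_1<0$. Then $A_1=0$ and $\partial_1A_i=\Omega_{1i}$.

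The functions $v=(\operatorname{Im}\phi,\Omega)$ and $b=(A,\partial A)$ vanish for $x_1<0$. We have $d\Omega=0$ and
\begin{align*}
dd^*\Omega=dj=2\,d\operatorname{Re}\phi\wedge d\operatorname{Im}\phi-d(\rho^2A).
\end{align*}
Together with the imaginary part of the second equation in \eqref{eq:EL}, this gives
\begin{align}\label{eq:ineq}
|\Delta_gv|+|\partial_1b|\le C(|v|+|dv|+|b|).
\end{align}
Let $\varphi$ be the standard Carleman weight for continuation across $\{x_1=0\}$ \cite[Chapter XXVIII]{Hormander}. It satisfies $\partial_1\varphi\ne0$. For functions $\tilde v,\tilde b$ supported near $x_0$ and large $\tau$,
\begin{align*}
\tau^3\|e^{\tau\varphi}\tilde v\|^2+\tau\|e^{\tau\varphi}d\tilde v\|^2\le C\|e^{\tau\varphi}\Delta_g\tilde v\|^2,\qquad
\tau^2\|e^{\tau\varphi}\tilde b\|^2\le C\|e^{\tau\varphi}\partial_1\tilde b\|^2.
\end{align*}
The first is the elliptic Carleman estimate, and the second follows by integrating $\partial_1(e^{2\tau\varphi}|\tilde b|^2)$. Their sum absorbs the right side of \eqref{eq:ineq}, and the usual cutoff argument gives $v=0$ and $b=0$ near $x_0$. Then $j=0$ near $x_0$, a contradiction.
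\end{proof}

\subsubsection{Proof of Theorem \ref{thm:higgs}}

Fix a reference connection $A_0$, write $A=A_0+a$ and $c=(a,\phi)$, and set
\begin{align*}
\tilde E(c)=E(c)+\frac12\int_M|d^*_{g_0}a|^2\,dv_{g_0}.
\end{align*}
The gradient $\cP$ of $\tilde E$ with respect to $g_0$ is a system in the sense of Section \ref{sec:prelim}, with $L$ self-adjoint. The added term does not affect the equation for $\phi$. After a gauge transformation, a critical point of $E$ has $d^*_{g_0}a=0$ and solves $\cP=0$. After adding some $(d\theta,i\theta\phi)$, any of its Jacobi fields lies in $\ker L$.

Let $\xi$ be a nonzero covector field with constant rational components in one of finitely many charts covering $M$. Denote by $\alpha_\parallel=|\xi|^{-2}\xi\wedge\iota_\xi\alpha$ and $\alpha_\perp=\alpha-\alpha_\parallel$ the two parts of a form $\alpha$. Here and in the next formula all contractions and norms refer to $g_0$. The density of $E$ with respect to $dv_{g_0}$ is the sum of
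\begin{gather*}
e_1=\tfrac12e^{(n-4)f}|\Omega_\parallel|^2,\qquad e_2=\tfrac12e^{(n-4)f}|\Omega_\perp|^2,\\
e_3=\tfrac12e^{(n-2)f}|(D\phi)_\parallel|^2,\qquad e_4=\tfrac12e^{(n-2)f}|(D\phi)_\perp|^2,\qquad
e_5=\tfrac\lambda4e^{nf}(1-\rho^2)^2.
\end{gather*}
The derivative of $\tilde E$ in the direction $f'$ is $\int f'\Theta\,dv_{g_0}$, where
\begin{align*}
\Theta=(n-4)(e_1+e_2)+(n-2)(e_3+e_4)+ne_5.
\end{align*}
For a curve $c_t$ through $c$, dots and $\partial_t^k$ denote derivatives at $t=0$.

\begin{lemma}\label{lem:higgs}
For generic $f$ the following holds. Let $k\in\{1,2\}$, and suppose that $\cP(f,c_t)=O(t^{k+1})$ and $\partial_t^k\Theta=0$.
\begin{itemize}
\item[(a)] If $k=1$, then $\dot\rho=0$ on $X$, and $\partial_tj=0$ wherever $j\ne0$.
\item[(b)] If $k=2$, $j\equiv0$ and $\dot\rho=0$ on $X$, then $\partial_tj=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first compute the symbol of degree zero of the operator \eqref{eq:response} for $R=e_i$, in the direction $\xi$. The terms of $\cP$ which determine the principal symbols of $L$ and $B$ are
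\begin{align*}
d_{g_0}^*(e^{(n-4)f}\Omega)+dd^*_{g_0}a,\qquad D^*_{g_0}(e^{(n-2)f}D\phi).
\end{align*}
The principal symbol $(a',\phi')$ of $L^{-1}B$ at $\xi$ therefore satisfies
\begin{align*}
e^{(n-4)f}\iota_\xi\big(\xi\wedge a'+(n-4)\Omega\big)+\xi\,\iota_\xi a'=0,\qquad
\iota_\xi\big(\xi\phi'+(n-2)D\phi\big)=0.
\end{align*}
Contracting the first equation with $\xi$ gives $\iota_\xi a'=0$. Hence
\begin{align*}
\xi\wedge a'=-(n-4)\Omega_\parallel,\qquad\xi\phi'=-(n-2)(D\phi)_\parallel.
\end{align*}
Undifferentiated fields contribute only in degree $-1$. Adding the explicit derivative in $f$, we find that the symbol for $R=e_i$ is $\mu_ie_i$, where
\begin{align*}
(\mu_1,\dots,\mu_5)=(4-n,\ n-4,\ 2-n,\ n-2,\ n).
\end{align*}

Now apply Proposition \ref{prop:jets} to the system $\partial_t^l\cP=0$, $0\le l\le k$, for the unknown $(c,\dots,\partial_t^kc)$, with $\cA$ spanned by the functions $\partial_t^ke_i$ for all choices of $\xi$. The principal part of $L$ does not depend on $c$, so the symbol computation for this system is the $t$-derivative of the one above. We conclude that
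\begin{align}\label{eq:mu}
\sum_i\tau_i\,\partial_t^ke_i=0\quad\Longrightarrow\quad\sum_i\mu_i\tau_i\,\partial_t^ke_i=0
\end{align}
on any open subset of the chart, for all constants $\tau_i$.

Since $n\ge3$, the number $\mu_5$ differs from $\mu_1,\dots,\mu_4$. Starting from $\partial_t^k\Theta=0$, we iterate \eqref{eq:mu} and take the combination given by the polynomial $\prod_{i\le4}(\mu-\mu_i)$. This gives $\partial_t^ke_5=0$. As $0<\rho<1$ on $X$, in both cases $\partial_t^l\rho=0$ on $X$ for $1\le l\le k$. Differentiating \eqref{eq:bochner} then gives $\partial_t^k|D\phi|^2=0$.

In case (b), \eqref{eq:polar} shows that $2\rho^{-2}|\partial_tj|^2=0$ on the dense set $X$. In case (a) we have $\dot e_3+\dot e_4=0$, and \eqref{eq:mu} gives $\dot e_3=0$. By \eqref{eq:polar}, $\langle j,\xi\rangle\langle\partial_tj,\xi\rangle=0$ for every rational $\xi$. A product of two nonzero linear forms is nonzero, so (a) follows.
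\end{proof}

Let $\dot c=(\dot a,\dot\phi)\in\ker L$. Lemma \ref{lem:sard} gives $\dot\Theta=0$, so Lemma \ref{lem:higgs}(a) applies. We claim that
\begin{align}\label{eq:invariants}
\dot\rho=0,\qquad\partial_tj=0\qquad\text{on }X.
\end{align}
This is immediate in the first case of Lemma \ref{lem:current}.

In the second case, the bundle with its connection is the complexification of a flat real line bundle. There are finitely many of these up to isomorphism, and we include their connections among the choices of $A_0$. We may thus assume that $c=(0,u)$ with $u$ real. The functional $\tilde E$ is invariant under $(a,\phi)\mapsto(-a,\bar\phi)$, so $L$ preserves the even and odd parts for this involution. An even element $(0,\dot u)$ of $\ker L$ has $\dot\rho=0$ and is therefore zero. Hence $\dot c$ is odd, and $L$ is invertible on the even part.

Let $\ddot c$ be the even solution of
\begin{align}\label{eq:second}
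D^2\tilde E(c)(\ddot c,v)+D^3\tilde E(c)(\dot c,\dot c,v)=0\qquad\text{for all even }v.
\end{align}
Both terms vanish for odd $v$ by symmetry. So $c_t=c+t\dot c+\frac12t^2\ddot c$ satisfies $\cP(f,c_t)=O(t^3)$.

Consider the system $\cP(f,c)=0$, $L\sigma=0$ for an even unknown $c$ and an odd unknown $\sigma$. Its pairing with the fixed section $(\ddot c,\dot c)$ is
\begin{align*}
D\tilde E(c)\,\ddot c+D^2\tilde E(c)(\sigma,\dot c).
\end{align*}
At the solution $(c,\dot c)$, the derivatives of this expression in $c$ and $\sigma$ vanish, by \eqref{eq:second} and $L\dot c=0$. Thus $(\ddot c,\dot c)$ lies in the kernel of the adjoint linearization. By Lemma \ref{lem:sard} the derivative in $f$ vanishes too, that is, $\ddot\Theta=0$. Lemma \ref{lem:higgs}(b) now proves \eqref{eq:invariants}.

Finally, \eqref{eq:invariants} and \eqref{eq:polar} give $d\dot a=0$ on $X$, hence on $M$. On a ball write $\dot a=d\theta$ and put $\chi=\dot\phi-i\theta\phi$. Then $(0,\chi)$ solves the linearized equation for $\phi$, and $\operatorname{Re}(\bar\phi\chi)=0$. Therefore
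\begin{align*}
D^*D\chi=\lambda(1-\rho^2)\chi.
\end{align*}
On $X$ we have $\chi=i\theta_1\phi$ with $\theta_1$ real, and $\rho^2d\theta_1=\partial_tj=0$. By unique continuation, $\chi=i\theta_1\phi$ on the whole ball with $\theta_1$ constant. After adding this constant to $\theta$, we get $\dot c=(d\theta,i\theta\phi)$ on the ball. Since $X$ is dense, these local functions $\theta$ agree on overlaps and define a smooth function on $M$. This proves Theorem \ref{thm:higgs}.\qed

\begin{thebibliography}{99}
\bibitem{Abraham} R. Abraham, Bumpy metrics, \emph{Proc. Sympos. Pure Math.} 14 (1970).
\bibitem{ACNPR} J. H. Andrade, J. Conrado, S. Nardulli, P. Piccione and R. Resende, Multiplicity of solutions to the multiphasic Allen--Cahn--Hilliard system with a small volume constraint on closed parallelizable manifolds, \emph{J. Funct. Anal.} 286 (2024).
\bibitem{Anosov} D. V. Anosov, On generic properties of closed geodesics, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982).
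\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{Bradlow} S. B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, \emph{Comm. Math. Phys.} 135 (1990).
\bibitem{DW} A. Doan and T. Walpuski, Equivariant Brill--Noether theory for elliptic operators and superrigidity of $J$-holomorphic maps, \emph{Forum Math. Sigma} 11 (2023).
\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.
\bibitem{EP} A. Enciso and D. Peralta-Salas, Nondegeneracy of the eigenvalues of the Hodge Laplacian for generic metrics on 3-manifolds, \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{FU} D. S. Freed and K. K. Uhlenbeck, \emph{Instantons and Four-Manifolds}, Springer, 1984.
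\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem{Henry} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{MP} A. M. Micheletti and A. Pistoia, Generic properties of singularly perturbed nonlinear elliptic problems on Riemannian manifold, \emph{Adv. Nonlinear Stud.} 9 (2009).
\bibitem{Ramos} G. de Paula Ramos, Nondegenerate solutions for constrained semilinear elliptic problems on Riemannian manifolds, \emph{NoDEA} 28 (2021).
\bibitem{PS} A. Pigati and D. Stern, Minimal submanifolds from the abelian Higgs model, \emph{Invent. Math.} 223 (2021).
\bibitem{ST} J.-C. Saut and R. Temam, Generic properties of nonlinear boundary value problems, \emph{Comm. Partial Differential Equations} 4 (1979).
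\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, \emph{Amer. J. Math.} 87 (1965).
\bibitem{Stern} D. Stern, Existence and limiting behavior of min-max solutions of the Ginzburg--Landau equations on compact manifolds, \emph{J. Differential Geom.} 118 (2021).
\bibitem{Uhlenbeck} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976).
\bibitem{Wendl} C. Wendl, Transversality and super-rigidity for multiply covered holomorphic curves, \emph{Ann. of Math.} 198 (2023).
\bibitem{White} B. White, On the bumpy metrics theorem for minimal submanifolds, \emph{Amer. J. Math.} 139 (2017).
\end{thebibliography}

\end{document}
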